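\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{bm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\underline{\Pi}}
\newcommand{\sbar}{\bar{s}}

\title{\textbf{Knowledge Transfers Without Monotone Payoffs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal pays an expert to train a novice. Training cannot be undone, and neither party can commit. \citet{KLW} solve this problem when every increment of knowledge helps the principal, hurts the expert, and raises their joint surplus. We show that their formula for the long-run knowledge level needs only the first condition. For any continuous payoff of the expert and any pair of discount factors, every optimal contract converges to the same explicit level, even if lotteries are allowed. We also determine exactly when their break-even contract remains optimal. We then drop the first condition as well. With a common discount factor and arbitrary continuous payoffs, we characterize an optimal contract recursively and prove that the lack of commitment costs the principal at most the range of her payoff in a single period. Our bound is sharp at every discount factor.
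\end{abstract}

\newpage
\begin{center}
\textit{``The cat taught the tiger everything but how to climb a tree.''} --- a Chinese folk tale.
\end{center}

\section{Introduction}

What an expert loses by teaching depends on what he teaches. A senior lawyer may gain when her associate learns to draft, lose when the associate learns to handle clients, and gain again once the associate brings in cases. The party who pays for the training may have mixed interests too, since a very skilled employee is hard to retain. Even when the direction of each party's interest is clear, their joint surplus can fall before it rises, as when technology moves to an inefficient competitor. How much knowledge can be transferred in such cases, and how costly is it that nobody can commit?

We study these questions in the model of \citet{KLW} (hereafter ``KLW''). In each period a principal (she) may pay an expert (he), who may then irreversibly raise a novice's knowledge level $s\in[0,1]$. The principal's stage payoff is $\pi(s)$ and the expert's is $w(s)$. KLW assume that $\pi$ is strictly increasing, that $w$ is strictly decreasing, that $\pi+w$ is strictly increasing, and that the parties share a discount factor $\delta$. Their main theorem identifies a unique optimal deterministic contract. The principal breaks even in every period after the first, and knowledge rises toward the smallest maximizer of $\delta\pi+w$.

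Our first result keeps only continuity and the monotonicity of $\pi$ (Theorem \ref{thm:main}). The expert may have his own discount factor $\beta$, and contracts may be random. In every optimal contract, knowledge rises without interruption toward the smallest maximizer of
\[
\frac{\delta\,\pi(s)}{1-\delta}+\frac{w(s)}{1-\beta}.
\]
The break-even contract is optimal if and only if it moves only to levels at which an unpaid expert would be content to stop, and it is then the unique optimum. This holds for every single-peaked $w$, so KLW's theorem is a special case and their assumption on joint surplus is unnecessary. When the condition fails, the principal still secures a fraction $\delta$ of the gain that the break-even contract would have given her. No larger fraction can be guaranteed.

We next allow both payoffs to be arbitrary continuous functions. The expert can now threaten to teach too much, so stopping all training need not be the worst punishment. For $\beta\le\delta$, we obtain an optimal contract and the whole Pareto frontier from a pair of recursions (Theorem \ref{thm:general}). For $\beta=\delta$, we prove that the principal's optimal profit $\Pi^*$ and her profit $\Pi^c$ under enforceable contracts satisfy
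\[
0\le \Pi^c-\Pi^*\le\delta\,(\max\pi-\min\pi)
\]
(Theorem \ref{thm:cost}). Profits here are present values, typically of order $1/(1-\delta)$, while the bound is less than one period's payoff range. It does not involve $w$, and it is sharp for every $\delta$.

KLW argue that a slack constraint can always be used to raise knowledge a little, which is profitable when joint surplus is increasing. We replace this argument with two others. For upper bounds, we use an identity that expresses the value of any contract through its limiting knowledge level and the undiscounted sum of its slacks. For lower bounds, we construct a contract backward from its limit. The resulting path avoids the intermediate levels at which the expert would not stop, and it places all the slack in one period.

\medskip
\noindent\textbf{Related Literature.}
The model, the frontloaded payments, and the break-even condition come from KLW, who build on the study of relational contracts \citep{Levin} and apprenticeships \citep{GR}. The idea of repaying each installment of an investment under the threat of losing the next appears in \citet{PS}, who also obtain efficiency as frictions vanish. \citet{LT} and \citet{Matthews} study gradualism and long-run outcomes in games with irreversible contributions. In these three papers a player's contribution always benefits the others. Theorem \ref{thm:cost} gives a sharp bound on the inefficiency without such a restriction.

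Some of our tools are standard. The existence proof uses the self-generation method of \citet{APS}. Theorem \ref{thm:general} adapts to a continuum of states and one-sided payments the reduction, developed for stochastic games with transfers by \citet{GK}, of an equilibrium set to its maximal surplus and its worst punishments. Paying a stream of transfers to hold off an irreversible action appears in \citet{SS}. That a costly threat can become credible when it is divisible, which drives Example \ref{ex:threat}, is an insight of \citet{SchwarzSonin}.

\section{Model}\label{sec:model}

\subsection{Players, Actions, and Payoffs}
Periods are indexed by $t=0,1,\dots$, and the novice's knowledge $s_t\in[0,1]$ starts at $s_0=0$. In period $t$, the principal pays $p_t\ge0$. A public signal $\theta_t$ is then drawn, independently and uniformly from $[0,1]$. Finally, the expert chooses $s_{t+1}\in[s_t,1]$. Each move is observed before the next is made, and the novice makes no decisions.

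The principal receives $\pi(s_t)-p_t$ and has discount factor $\delta\in(0,1)$. The expert receives $w(s_t)+p_t$ and has discount factor $\beta\in(0,1)$. We write $G\equiv\pi+w$. Our only standing assumption is the following.

\begin{assumption}\label{ass}
The functions $\pi$ and $w$ are continuous on $[0,1]$.
\end{assumption}

A \textbf{contract} $(\bm s,\bm p)$ specifies $s_t$ and $p_t$ as Borel functions of $(\theta_0,\dots,\theta_{t-1})$, with $s_t$ nondecreasing in $t$ and $p_t\ge0$. Let $\E_t$ denote expectation given these signals. The continuation values are
\[
\Pi_t=\E_t\sum_{\tau\ge t}\delta^{\tau-t}[\pi(s_\tau)-p_\tau],\qquad
W_t=\E_t\sum_{\tau\ge t}\beta^{\tau-t}[w(s_\tau)+p_\tau].
\]
Statements about contracts are meant almost surely, and we identify contracts that agree almost surely.

\begin{remark}
The signals allow the parties to use lotteries. All our proofs also apply, with the expectations removed, to the game without signals that KLW study.
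\end{remark}

\subsection{Implementable Contracts}
By an equilibrium we mean a subgame perfect equilibrium in pure Borel strategies. A contract is \textbf{implementable} if it is the outcome of an equilibrium. We use the same terms for the game that starts from any other level $s$.

\paragraph{Reservation Values.} An unpaid expert may wish to train. To account for this, define the continuous functions
\[
\bar w(s)\equiv\max_{y\in[s,1]}w(y),\qquad d(s)\equiv\bar w(s)-w(s),\qquad
m(s)\equiv\frac{\bar w(s)}{1-\beta},\qquad b(s)\equiv\frac{\pi(s)}{1-\delta}.
\]
Note that $m$ is nonincreasing and $d\ge0$. We call $s$ a \textbf{resting point} if $d(s)=0$. Let $a(s)$ be the smallest maximizer of $w$ on $[s,1]$. Then $a(s)$ is a resting point, $m$ is constant on $[s,a(s)]$, and $a(s)=s$ whenever $s$ is a resting point.

In the \textbf{no-payment equilibrium}, the principal never pays and the expert always moves from $s$ to $a(s)$. It gives the expert
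\[
r(s)\equiv w(s)+\beta m(s)=m(s)-d(s),
\]
which he can secure against any strategy. Let $\lo(s)$ be the infimum of the principal's equilibrium payoffs from $s$. Since she can refuse to pay, and since the no-payment equilibrium is available,
\begin{equation}\label{eq:lo}
\min_{y\in[s,1]}b(y)\le\lo(s)\le\pi(s)+\delta b(a(s)).
\end{equation}

\paragraph{Incentive Compatibility.} The relevant constraints are, for all $t\ge0$,
\begin{align}
\Pi_t&\ge\lo(s_t),\tag{P-IC}\label{PIC}\\
W_{t+1}&\ge m(s_t).\tag{E-IC}\label{EIC}
\end{align}

\begin{lemma}\label{lem:impl}
A contract is implementable if and only if it satisfies \eqref{PIC} and \eqref{EIC}, in which case its payments and continuation values are uniformly bounded. If $p_0=0$, then \eqref{PIC} at $t=0$ follows from the other constraints.
\end{lemma}

For $y\ge s$, let $c(s,y)\equiv m(s)-r(y)\ge0$. The \textbf{frontloaded payments} for a knowledge path are
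\begin{equation}\label{eq:front}
p_0=0,\qquad p_t=c(s_{t-1},s_t)=[m(s_{t-1})-m(s_t)]+d(s_t)\quad\text{for }t\ge1.\tag{F}
\end{equation}
The bracketed term repays the fall in what the expert can secure. The term $d(s_t)$ pays him for spending a period at a level he would like to leave. Under \eqref{eq:front} we have $w(s_t)+p_t=m(s_{t-1})-\beta m(s_t)$ for $t\ge1$. The sum defining $W_t$ then telescopes, so \eqref{EIC} always binds and $W_0=r(s_0)$.

\subsection{Principal's Problem}
Let $\Pi^*$ be the supremum of $\Pi_0$ over implementable contracts. An implementable contract that attains it is \textbf{optimal}.

\begin{lemma}\label{lem:exist}
The supremum $\Pi^*$ is attained.
\end{lemma}

Our results are expressed in terms of
\[
H(s)\equiv\frac{\delta\,\pi(s)}{1-\delta}+\frac{w(s)}{1-\beta},\qquad
H^*\equiv\max_{s\in[0,1]}H(s),\qquad \sbar\equiv\min\argmax_{s\in[0,1]}H(s).
\]

\section{Optimal Contracts}\label{sec:optimal}
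In this section $\pi$ is strictly increasing unless stated otherwise, while $w$, $\delta$, and $\beta$ are unrestricted. For every $s$,
\begin{equation}\label{eq:Hbar}
H(s)\le\delta b(s)+m(s)\le H(a(s))\le H^*,
\end{equation}
and the first inequality is strict unless $s$ is a resting point. Hence $\sbar$ is a resting point.

Define the \textbf{break-even path} $\bm s^*$ by $s_0^*=0$ and
\begin{equation}\label{BE}
\delta b(s_{t+1}^*)+m(s_t^*)=H^*.\tag{BE}
\end{equation}
If $s_t^*\le\sbar$, the strictly increasing function $y\mapsto\delta b(y)+m(s_t^*)$ is at most $H^*$ at $s_t^*$ and at least $H^*$ at $\sbar$. So \eqref{BE} determines a unique $s_{t+1}^*\in[s_t^*,\sbar]$, and $s_{t+1}^*=\sbar$ if and only if $m(s_t^*)=m(\sbar)$. Let $\bm p^*$ be the frontloaded payments for $\bm s^*$, and let
\[
V\equiv H^*-\delta b(0)-m(0)=\frac{\delta[\pi(s_1^*)-\pi(0)]}{1-\delta}.
\]
Under KLW's assumptions, $(\bm s^*,\bm p^*)$ is their optimal contract and $V$ is the principal's gain from it.

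\subsection{Necessary Conditions}
Fix an implementable contract, and let $s_\infty\equiv\lim_t s_t$. For $t\ge1$, define the slacks
\[
U_t\equiv\Pi_t-b(s_t),\qquad R_t\equiv W_t-m(s_{t-1}).
\]
Both are nonnegative, by \eqref{eq:lo} and Lemma \ref{lem:impl}. For $t\ge0$, let $\Phi_t\equiv\Pi_t+W_t-\pi(s_t)+d(s_t)$. Substituting the slacks gives
\begin{equation}\label{eq:Phi}
\Phi_t=\delta b(s_t)+m(s_{t-1})+U_t+R_t+d(s_t)\quad\text{for }t\ge1.
\end{equation}

\begin{lemma}[Surplus Identity]\label{lem:identity}
In any implementable contract, $\Phi_t\to H(s_\infty)$, and for every $t\ge0$,
\begin{equation}\label{eq:identity}
\Phi_t=\E_t\Big[H(s_\infty)-\sum_{\tau>t}\big\{(1-\delta)U_\tau+(1-\beta)R_\tau+d(s_\tau)\big\}\Big].
\end{equation}
In particular, $\Phi_t\le H^*$.
\end{lemma}

The sum in \eqref{eq:identity} is not discounted. Given the limiting knowledge level, slack in the distant future lowers joint value as much as slack tomorrow. This does not depend on the shape of $G$.

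\begin{lemma}[Maximal Speed]\label{lem:speed}
Every implementable contract satisfies $s_t\le s_t^*\le\sbar$ for all $t$.
\end{lemma}

Indeed, \eqref{eq:Phi} and $\Phi_t\le H^*$ give $\delta b(s_t)\le H^*-m(s_{t-1})$. If $s_{t-1}\le s_{t-1}^*$, the right side is at most $H^*-m(s_{t-1}^*)=\delta b(s_t^*)$, and the lemma follows by induction.

\subsection{A Backward Construction}
The break-even path may land on levels that are not resting points. We cannot simply confine \eqref{BE} to resting points, because $b$ skips values on that set. The function $m$, however, skips none: it is constant across each gap between resting points. We therefore solve the break-even equation for the \emph{earlier} level, given the later one.

We state the construction in a form that will also serve in Section \ref{sec:general}. Let $X$ be the compact set consisting of $\sbar$ and the resting points below it, and put
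\[
\hat\pi\equiv\pi-d,\qquad\hat b\equiv\frac{\hat\pi}{1-\delta},\qquad K\equiv H^*+d(\sbar).
\]
When $\pi$ is strictly increasing, $d$ vanishes on $X$, so the hats can be ignored and $K=H^*$.

\begin{definition}
A \textbf{ladder from $s$} is a nondecreasing sequence $x_1,x_2,\dots$ in $X\cap[s,1]$ such that
\[
\delta\hat b(x_1)+m(s)\le K\qquad\text{and}\qquad\delta\hat b(x_{t+1})+m(x_t)=K\quad\text{for all }t\ge1.
\]
\end{definition}

\begin{lemma}[Ladders]\label{lem:ladder}
Suppose that $\pi$ is strictly increasing or that $\beta=\delta$.
\begin{enumerate}
\item[i)] There is a ladder from $0$, and every ladder converges to $\sbar$.
\item[ii)] For any ladder from $s$, the path $(s,x_1,x_2,\dots)$ with frontloaded payments is implementable from $s$. The expert receives $r(s)$ and the principal receives
\[
\pi(s)+\delta\big[\hat\pi(x_1)+K-m(s)\big].
\]
\end{enumerate}
\end{lemma}

\subsection{Characterization}
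Call $w$ \emph{single-peaked} if, for some $e\in[0,1]$, it is nondecreasing on $[0,e]$ and nonincreasing on $[e,1]$. This includes all monotone functions.

\begin{theorem}\label{thm:main}
Let $\pi$ be strictly increasing. For any continuous $w$ and any $\delta,\beta\in(0,1)$, every optimal contract has the following properties.
\begin{enumerate}
\item[i)] \textbf{Long-run level:} $s_t\to\sbar$.
\item[ii)] \textbf{Uninterrupted training:} $s_t<s_{t+1}$ whenever $s_t<\sbar$. If $\sbar>0$, training ends in finite time if and only if $\bar w(s)=\bar w(\sbar)$ for some $s<\sbar$.
\item[iii)] \textbf{Profit:} $p_0=0$, and
\[
\delta V\le\Pi^*-\frac{\pi(0)}{1-\delta}\le V.
\]
\item[iv)] \textbf{Closed form:} The upper bound is attained if and only if $s_t^*$ is a resting point for every $t\ge1$. In that case $(\bm s^*,\bm p^*)$ is the unique optimal contract, and otherwise no implementable contract has the path $\bm s^*$. The condition holds whenever $w$ is single-peaked.
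\end{enumerate}
\end{theorem}

Taking $\beta=\delta$ and $w$ strictly decreasing gives the conclusions of KLW's Theorem 1, with no condition on $G$.

Part i) combines the two lemmas above. By Lemma \ref{lem:speed}, no contract passes $\sbar$. A contract that stalls below $\sbar$ eventually offers almost no further gain, and the principal can then do better by switching to a ladder.

The long-run level depends on the discount factors only through the weight $\delta(1-\beta)/(1-\delta)$ on $\pi$ relative to $w$. It therefore weakly rises with the principal's patience and weakly \emph{falls} with the expert's. A more patient expert needs a larger lump sum for the same permanent loss.

The next example shows that the factor $\delta$ in part iii) cannot be raised, whatever the discount factors.

\begin{example}\label{ex:valley}
Let $\pi(s)=s$, and fix $k$ with $0<k<\delta(1-\beta)/(1-\delta)$. Let $w$ be piecewise linear, with values $0,-k,-k-1,-k-1,-k$ at the points $0,\varepsilon,2\varepsilon,1-\varepsilon,1$. For small $\varepsilon>0$,
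\[
\sbar=1,\qquad V=H^*=\frac{\delta}{1-\delta}-\frac{k}{1-\beta}>0,\qquad s_1^*=\frac{(1-\delta)V}{\delta}<1-\varepsilon.
\]
In any implementable contract, $\Phi_1\le H^*$ and $W_1\ge m(0)=0$ imply $\Pi_1\le V+s_1-d(s_1)$. Since $s_1\le s_1^*$ and $d=1$ on $[2\varepsilon,1-\varepsilon]$, we have $s_1-d(s_1)\le2\varepsilon$. Hence $\Pi^*\le\delta(V+2\varepsilon)$.
\end{example}

\subsection{Pareto Efficiency}
An implementable contract is \textbf{Pareto-efficient} if no other gives both parties weakly more at time $0$ and one of them strictly more.

\begin{proposition}\label{prop:pareto}
Let $\pi$ be strictly increasing and $w$ nonincreasing. The Pareto-efficient contracts are exactly those obtained from $(\bm s^*,\bm p^*)$ by choosing $p_0\in[0,V]$.
\end{proposition}

This extends KLW's Theorem 2. The frontier has slope $-1$ even when $\beta\ne\delta$, so the parties gain nothing by trading on their difference in patience.

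\section{Application}
Consider the Cournot example in KLW's Appendix A.2.1. A foreign firm with zero cost competes with a local firm whose marginal cost is $1-s$. The government levies a unit tax $\tau\ge0$ and values revenue and consumer surplus. If $D\ge2$ is the demand intercept net of the tax, then
\[
w(s)=\frac{(D+1-s)^2}{9},\qquad\pi(s)=\tau Q(s)+\frac{Q(s)^2}{2},\qquad Q(s)=\frac{2D-1+s}{3}.
\]
Here $G'(s)=(\tau-1+s)/3$, so KLW require $\tau\ge1$. At lower tax rates, the first units of technology reduce joint surplus.

Theorem \ref{thm:main} applies to every $\tau\ge0$. Since $H$ is strictly convex, $\sbar$ is $0$ or $1$. With $\beta=\delta$, comparing $H(1)$ with $H(0)$ shows that the unique optimal contract transfers all the technology in the limit if
\[
\delta>\frac{4D+2}{4D+6\tau-1},
\]
and transfers none otherwise. Sufficiently patient parties thus achieve a complete transfer exactly when $\tau>1/2$.

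\section{Arbitrary Payoffs}\label{sec:general}
We now impose only Assumption \ref{ass}. Training may hurt the principal, so her worst punishment has to be found together with the optimal contract.

\subsection{Analysis}
Starting from the constant functions $h_0\equiv\max b$ and $l_0\equiv\min b$, define
\begin{equation}\label{eq:rec}
\begin{aligned}
\Gamma_n(s)&=\{y\in[s,1]:\ c(s,y)\le h_n(y)-l_n(y)\},\\
h_{n+1}(s)&=\pi(s)+\delta\max_{y\in\Gamma_n(s)}\,[h_n(y)-c(s,y)],\\
l_{n+1}(s)&=\pi(s)+\delta\min_{y\in\Gamma_n(s)}\,l_n(y).
\end{aligned}
\end{equation}
The first line allows a move to $y$ if the payment it requires is no more than the principal stands to lose at $y$ by defaulting. The other two lines select the best and the worst such move for her.

\begin{theorem}\label{thm:general}
Let $\beta\le\delta$. Then $h_n$ decreases pointwise to a function $h$, and $l_n$ increases pointwise to $l=\lo$. The pair $(h,l)$ satisfies \eqref{eq:rec} with the subscripts removed. Moreover:
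\begin{enumerate}
\item[i)] \textbf{Optimal contract:} $\Pi^*=h(0)$. It is attained by the path $s_{t+1}=\sigma(s_t)$ with frontloaded payments, where $\sigma(s)$ is the smallest maximizer of $h(y)-c(s,y)$ on $\Gamma(s)$.
\item[ii)] \textbf{Pareto frontier:} The Pareto-efficient payoff pairs are $(h(0)-q,\ r(0)+q)$ for $0\le q\le h(0)-l(0)$. They are attained by the same contract with $p_0=q$.
\end{enumerate}
\end{theorem}

So some optimal contract is deterministic and frontloaded, whatever the payoffs. Gradualism and the upper bound in Theorem \ref{thm:main} can fail, even when $w$ is strictly decreasing.

\begin{example}\label{ex:threat}
Let $\beta=\delta=1/2$, $w(s)=-s$, and $\pi(s)=3\min\{s,1-s\}$. Then $c(s,y)=2(y-s)$ and $V=1/2$. We claim that $h_n(s)\ge6(1-s)$ and $l_n(s)\le4(1-s)$ on $[1/2,1]$. This holds for $n=0$. If it holds for $n$, then $\Gamma_n(s)$ contains both $s$ and $(1+s)/2$. These two choices give the bounds on $h_{n+1}$ and $l_{n+1}$, respectively.

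It follows that $\lo(1/2)\le2$. Consider the contract with $s_t=1/2$ for all $t\ge1$ and the single payment $p_1=1$. Its payments are frontloaded, $\Pi_1=2$, and $\Pi_t=3$ for $t\ge2$, so it is implementable. It earns $\Pi_0=1=2V$. It is optimal because it maximizes $G(s_t)$ at every $t\ge1$ and holds the expert to $r(0)$. The principal pays for a completed transfer because the expert would otherwise resume teaching.
\end{example}

\subsection{The Cost of Lacking Commitment}
Let $\beta=\delta$, and let $s^\circ$ be any maximizer of $G$. If contracts were enforceable, the principal would order an immediate move to $s^\circ$ and pay just enough to give the expert $r(0)$. She would earn
\[
\Pi^c\equiv\pi(0)+\frac{\delta\,[G(s^\circ)-\bar w(0)]}{1-\delta}.
\]

\begin{theorem}\label{thm:cost}
Let $\beta=\delta$. For any continuous $\pi$ and $w$,
\begin{equation}\label{eq:lower}
\Pi^*\ge\pi(0)+\delta\big[\min\pi+H^*-m(0)\big],
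\end{equation}
and consequently
\begin{equation}\label{eq:cost}
0\le\Pi^c-\Pi^*\le\delta\,[\pi(s^\circ)-\min\pi]\le\delta\,(\max\pi-\min\pi).
\end{equation}
For no $\delta\in(0,1)$ can the factor $\delta$ in either upper bound of \eqref{eq:cost} be reduced.
\end{theorem}

In per-period terms, the loss is at most $\delta(1-\delta)(\max\pi-\min\pi)$. It vanishes as $\delta\to1$, uniformly over all continuous payoffs of the expert.

\section{Discussion}

\subsection{Comparison with \citet{KLW}}
The conditions in KLW's Assumption 1 play different roles. Monotonicity of $G$ is not needed for their main theorem. Monotonicity of $w$ keeps the break-even path on resting points. Without it that path may be unavailable, but the formula for the long-run level is unchanged and at most a fraction $1-\delta$ of $V$ is lost. Monotonicity of $\pi$ rules out the threat of excessive training, which Example \ref{ex:threat} shows can sustain a one-shot transfer.

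Continuity cannot be dropped from Theorem \ref{thm:cost}. Suppose that $w(s)=-s/2$, that $\pi(1)=1$, and that $\pi(s)=0$ for $s<1$. The principal pays nothing once $s=1$, so the expert never takes the last step. Then $\Pi^*=0$, while $\Pi^c=\delta/[2(1-\delta)]$ grows without bound as $\delta\to1$.

\subsection{Several Skills}
Suppose that knowledge is a vector in $[0,1]^n$, starting at the origin, and that no coordinate can fall. Define $H$, $H^*$, and $V$ as before, with maxima taken over vectors.

\begin{proposition}\label{prop:multi}
Let $\pi$ be continuous and nondecreasing, and let $w$ be continuous and nonincreasing, on $[0,1]^n$. Then $\Pi^*=b(0)+V$. Every continuous nondecreasing curve from the origin to a maximizer of $H$ contains the knowledge path of an optimal contract.
\end{proposition}

The order in which the skills leading to that maximizer are taught therefore has no effect on the attainable profit, whether they are complements or substitutes.

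\section{Concluding Remarks}
When the principal values knowledge, the amount she eventually obtains solves a static maximization problem, for any continuous payoff of the expert. When her own payoff is also arbitrary and discounting is common, a relational contract comes within one period's payoff range of an enforceable one.

Outside the case in Theorem \ref{thm:main} iv), our description of the optimal path is recursive, and we do not claim uniqueness. That recursion requires $\beta\le\delta$. We leave open the exact path for a more patient expert in the remaining cases.

\newpage
\appendix
\begin{center}\Large\textbf{Appendix}\end{center}
\section{Proofs}

\subsection{Proofs for Sections \ref{sec:model} and \ref{sec:optimal}}

\begin{proof}[Proof of Lemmas \ref{lem:impl} and \ref{lem:exist}]
The principal can secure $\min b$, and her value is at most $\max b-p_t$. So in any equilibrium, and in any contract satisfying \eqref{PIC}, payments are at most $\bar p\equiv\max b-\min b$ and continuation values are bounded. In every strategy profile constructed in this appendix, continuation values are bounded and a deviator's stage payoffs are bounded above. The one-shot deviation principle therefore applies.

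\medskip\noindent\textbf{Step 1: Compactness.}
Let $\mathcal E$ be the set of triples $(s,\Pi,W)$ such that $(\Pi,W)$ is an equilibrium payoff pair from $s$, and let $\bar{\mathcal E}$ be its compact closure. Define
\[
A(s)\equiv\{(y,\Pi',W')\in\bar{\mathcal E}:\ y\ge s,\ W'\ge m(s)\},\qquad
\lambda(s)\equiv\min\{\Pi':(y,\Pi',W')\in A(s)\}.
\]
The set $A(s)$ contains $(a(s),b(a(s)),m(s))$, and $A$ has a compact graph. Hence $\lambda$ is lower semicontinuous.

A \emph{decomposition} of $(s,\Pi,W)$ consists of a payment $p\in[0,\bar p]$ and a lottery over three points $(y,\Pi',W')$ of $A(s)$ such that
\[
\Pi=\pi(s)-p+\delta\E\Pi',\qquad W=w(s)+p+\beta\E W',\qquad\Pi\ge\pi(s)+\delta\lambda(s).
\]
Every triple in $\mathcal E$ has one. After any payment and signal, the expert's equilibrium move leads to a point of $A(s)$, because he could move to $a(s)$ and stay there. Carath\'eodory's theorem in the $(\Pi',W')$ plane reduces the resulting lottery to three points. The inequality holds because the principal could pay zero.

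Since $A$ has a compact graph and $\lambda$ is lower semicontinuous, the set of pairs consisting of a triple and one of its decompositions is compact. So every triple in $\bar{\mathcal E}$ has a decomposition. Lexicographic minimization gives Borel selections of a decomposition for each triple and of a point attaining $\lambda(s)$ for each $s$.

Use the triples in $\bar{\mathcal E}$ as states of the following profile. The principal is to pay the selected $p$. If she does, the signal draws the next triple from the selected lottery. Otherwise the next triple is the point attaining $\lambda(s)$. The expert is to move to the first coordinate of the next triple. If he does not, the no-payment equilibrium is played.

By boundedness and discounting, each triple records the actual values of this profile. A deviating principal gets at most $\pi(s)+\delta\lambda(s)\le\Pi$. An expert who deviates to $y$ gets the continuation value $r(y)\le m(s)\le W'$. Thus the profile is an equilibrium and $\mathcal E=\bar{\mathcal E}$. This proves Lemma \ref{lem:exist}. It also shows that $\lo$ is lower semicontinuous and that $\pi(s)+\delta\lambda(s)\le\lo(s)$.

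\medskip\noindent\textbf{Step 2: Incentive constraints.}
Constraint \eqref{PIC} is necessary because continuation play is an equilibrium. Constraint \eqref{EIC} is necessary because the expert can move to $a(s_t)$ and stay there.

Conversely, suppose a contract satisfies both. Prescribe it, and punish deviations as in Step 1. On the null set of signal histories at which a constraint fails, or will fail with positive conditional probability, switch at once to the no-payment equilibrium. This changes no value at any other history, and no one-shot deviation is profitable. If $p_0=0$, let play ignore the payment in period $0$. The principal then has no profitable deviation in that period, so \eqref{PIC} at $t=0$ is not needed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
Adding the recursions for $\Pi_t$ and $W_t$ cancels $p_t$ and gives
\[
\Phi_t=\bar w(s_t)+\E_t[\delta\Pi_{t+1}+\beta W_{t+1}].
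\]
Subtracting this from the expectation of the definition of $\Phi_{t+1}$, we get
\begin{align*}
\E_t\Phi_{t+1}-\Phi_t
&=\E_t\big[(1-\delta)\Pi_{t+1}-\pi(s_{t+1})+(1-\beta)W_{t+1}-\bar w(s_t)+d(s_{t+1})\big]\\
&=\E_t\big[(1-\delta)U_{t+1}+(1-\beta)R_{t+1}+d(s_{t+1})\big].
\end{align*}
So, for $T>t$,
\[
\Phi_t=\E_t\Phi_T-\E_t\sum_{\tau=t+1}^{T}\big\{(1-\delta)U_\tau+(1-\beta)R_\tau+d(s_\tau)\big\}.
\]
The summands are nonnegative and $\Phi$ is bounded, so the infinite sum has finite expectation. Hence $U_T$, $R_T$, and $d(s_T)$ tend to zero almost surely, and $d(s_\infty)=0$. By \eqref{eq:Phi}, $\Phi_T\to\delta b(s_\infty)+m(s_\infty)=H(s_\infty)$. Bounded and monotone convergence now give \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ladder}]
Let $\varphi\equiv K-\delta\hat b$. We first establish three facts.

\medskip\noindent\textbf{Fact 1: $\varphi(\sbar)=m(\sbar)$, and $\varphi>m$ on $X\setminus\{\sbar\}$.}
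We have $\delta\hat b+m=H+d$ on $X$. If $\pi$ is strictly increasing, this is because $d=0$ on $X$. If $\beta=\delta$, it follows by direct substitution. The function $H+d$ equals $K$ at $\sbar$. At any other $x\in X$ it equals $H(x)$, which is less than $H^*\le K$ because $x<\sbar$.

\medskip\noindent\textbf{Fact 2: $m(X)=[m(\sbar),m(0)]$.}
Any number in this interval equals $m(s)$ for some $s\le\sbar$. The point $\min\{a(s),\sbar\}$ belongs to $X$ and to $[s,a(s)]$, on which $m$ is constant.

\medskip\noindent\textbf{Fact 3: $\lo\le\hat b$ on $X$.}
At resting points this is \eqref{eq:lo}. If $\sbar$ is not a resting point, then $\beta=\delta$, and $H(\sbar)\ge H(a(\sbar))$ says that $d(\sbar)\le\delta[\pi(\sbar)-\pi(a(\sbar))]$. Therefore
\[
\hat b(\sbar)\ge b(\sbar)-\delta[b(\sbar)-b(a(\sbar))]=\pi(\sbar)+\delta b(a(\sbar))\ge\lo(\sbar).
\]

\medskip\noindent\textbf{Part i).}
We need a nondecreasing sequence in $X$ with $\varphi(x_1)\ge m(0)$ and $\varphi(x_{t+1})=m(x_t)$ for all $t\ge1$. If $m(\sbar)=m(0)$, take $x_t=\sbar$ for all $t$. Suppose then that $m(\sbar)<m(0)$.

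Take any $y\in X\setminus\{\sbar\}$. If $\varphi(y)<m(0)$, Facts 1 and 2 provide $x\in X$ with $m(x)=\varphi(y)>m(y)$, and so $x<y$. Repeat this step from $x$, and continue until $\varphi$ is at least $m(0)$. The process must stop. Otherwise the points would decrease to some $x'\in X\setminus\{\sbar\}$ with $m(x')=\varphi(x')$, contrary to Fact 1. Listing the points in increasing order gives a chain $x_1<\dots<x_n=y$ with $\varphi(x_1)\ge m(0)$ and $\varphi(x_{t+1})=m(x_t)$ for $t<n$.

Extend the chain by setting $x_t=\sbar$ for $t>n$. Every required equality then holds except possibly the one at $t=n$, whose error is $m(y)-m(\sbar)$. By Fact 2, there are points $y^k\in X\setminus\{\sbar\}$ for which this error tends to zero. Since $X$ is compact, the corresponding sequences have a subsequence that converges in every coordinate. By continuity of $\varphi$ and $m$, its limit is a ladder from $0$.

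The limit $x_\infty\in X$ of any ladder satisfies $\varphi(x_\infty)=m(x_\infty)$. By Fact 1, $x_\infty=\sbar$.

\medskip\noindent\textbf{Part ii).}
Frontloading gives \eqref{EIC} and $W_0=r(s)$. For $t\ge2$, the ladder equations give $m(x_{t-1})-m(x_t)=\delta[\hat b(x_{t+1})-\hat b(x_t)]$, so
\[
\pi(x_t)-p_t=\hat\pi(x_t)-\delta[\hat b(x_{t+1})-\hat b(x_t)]=\hat b(x_t)-\delta\hat b(x_{t+1}).
\]
Hence $\Pi_t=\hat b(x_t)$ for $t\ge2$. At $t=1$,
\[
\Pi_1=\hat\pi(x_1)-m(s)+m(x_1)+\delta\hat b(x_2)=\hat\pi(x_1)+K-m(s)\ge\hat\pi(x_1)+\delta\hat b(x_1)=\hat b(x_1).
\]
By Fact 3, \eqref{PIC} holds for all $t\ge1$. As $p_0=0$, Lemma \ref{lem:impl} shows that the contract is implementable, and $\Pi_0=\pi(s)+\delta\Pi_1$ is as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the last two parts.

\medskip\noindent\textbf{Part iii).}
Lowering $p_0$ raises $\Pi_0$ and violates no constraint, so $p_0=0$. Since $W_0\ge r(0)=m(0)-d(0)$, every implementable contract satisfies
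\begin{equation}\label{eq:upper}
\Pi_0\le\Phi_0+\pi(0)-m(0)\le H^*+\pi(0)-m(0)=b(0)+V.
\end{equation}
By Lemma \ref{lem:ladder}, a ladder from $0$ earns at least $\pi(0)+\delta[\pi(0)+H^*-m(0)]=b(0)+\delta V$.

\medskip\noindent\textbf{Part iv).}
Suppose an implementable contract has $\Phi_0=H^*$. By \eqref{eq:identity}, $H(s_\infty)=H^*$ and $U_t=R_t=d(s_t)=0$ for all $t\ge1$. Then $\Phi_t=H^*$ for all $t$, and \eqref{eq:Phi} reduces to \eqref{BE}. So $\bm s=\bm s^*$, and $s_t^*$ is a resting point for all $t\ge1$. For such $t$ we also have
\[
p_t=W_t-w(s_t)-\beta\E_tW_{t+1}=m(s_{t-1}^*)-r(s_t^*)=p_t^*.
\]
By \eqref{eq:upper}, these conclusions apply to any contract that earns $b(0)+V$. This proves necessity and uniqueness. They also apply if $\bm s^*$ is implementable with any payments, since setting $p_0=0$ then yields at least $\pi(0)+\delta b(s_1^*)=b(0)+V$.

Conversely, if $s_t^*$ is a resting point for every $t\ge1$, then $(s_t^*)_{t\ge1}$ is a ladder from $0$. By Lemma \ref{lem:ladder}, it earns $\pi(0)+\delta[\pi(s_1^*)+\delta b(s_1^*)]=b(0)+V$.

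If $w$ is single-peaked, every point of $[a(0),1]$ is a resting point. Moreover $s_1^*\ge a(0)$, because $\delta b(a(0))+m(0)=H(a(0))\le H^*$. So the condition holds.

\medskip\noindent\textbf{Part i).}
Fix an optimal contract. We use the following observation. Suppose that to each $s$ in a Borel set $B$ we assign, in a Borel way, a ladder from $s$ that earns the principal $g(s)$. Then
\begin{equation}\label{eq:switch}
\Phi_t\ge g(s_t)-\pi(s_t)+m(s_t)\quad\text{on the event }\{s_t\in B\}.
\end{equation}
To see this, let $q\equiv W_t-r(s_t)\ge0$. Inequality \eqref{eq:switch} says that $\Pi_t\ge g(s_t)-q$. On the event where it fails, replace the contract from period $t$ onward by the ladder contract, with its initial payment raised to $q$. This leaves $W_t$ unchanged and strictly raises $\Pi_t$, so all constraints still hold. By optimality, that event has probability zero.

Now fix a ladder $(x_k)$ from $0$, and set $x_0=0$. For $s<\sbar$, let $k$ be the first index with $x_k>s$. Since $m(s)\le m(x_{k-1})$, the tail $x_k,x_{k+1},\dots$ is a ladder from $s$. For $s=\sbar$, use the constant ladder. In either case $g(s)\ge\pi(s)+\delta[\pi(s)+H^*-m(s)]$. By Lemma \ref{lem:speed}, $s_t\le\sbar$, so \eqref{eq:switch} and \eqref{eq:Hbar} give
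\[
\Phi_t\ge\delta H^*+(1-\delta)[\delta b(s_t)+m(s_t)]\ge\delta H^*+(1-\delta)H(s_t).
\]
Letting $t\to\infty$ and using $\Phi_t\to H(s_\infty)$ yields $H(s_\infty)\ge H^*$. As $s_\infty\le\sbar$ and $\sbar$ is the smallest maximizer, $s_\infty=\sbar$.

\medskip\noindent\textbf{Part ii): no interruption.}
Suppose that, with positive probability, training pauses below $\sbar$. By part i), there is then a date $t$ such that $s_t=s_{t+1}<s_{t+2}$ with positive probability. Let
\[
Z\equiv\E_{t+1}\Pi_{t+2}-b(s_{t+1}),\qquad N\equiv\{s_{t+1}=s_t,\ Z>0\}.
\]
Since $Z\ge\E_{t+1}b(s_{t+2})-b(s_{t+1})$, the event $N$ has positive probability. Also $\Pi_{t+1}=b(s_{t+1})-p_{t+1}+\delta Z$, so $U_{t+1}\ge0$ gives $p_{t+1}\le\delta Z$.

Modify the contract in two ways. First, on $N$, delete period $t+1$: the expert moves to $s_{t+2}$ in period $t$, and the rest of the contract is advanced by one period. This is possible because one uniform signal can encode two independent ones. Second, raise $p_t$ by $\beta\E_t[\mathbf 1_Np_{t+1}]$.

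On $N$, the expert's new constraint at $t$ is $W_{t+2}\ge m(s_t)$, which holds because $s_t=s_{t+1}$. All later constraints are inherited from the original contract. The change in $W_t$ is
\[
\beta\E_t\big[\mathbf 1_N(W_{t+2}-W_{t+1}+p_{t+1})\big]=\beta\E_t\big[\mathbf 1_N\big((1-\beta)W_{t+2}-w(s_t)\big)\big]\ge0.
\]
The change in $\Pi_t$ is
\begin{align*}
\E_t\big[\mathbf 1_N\big(\delta(\Pi_{t+2}-\Pi_{t+1})-\beta p_{t+1}\big)\big]
&=\E_t\big[\mathbf 1_N\big(\delta(1-\delta)Z+(\delta-\beta)p_{t+1}\big)\big]\\
&\ge\delta\,(1-\max\{\delta,\beta\})\,\E_t[\mathbf 1_NZ].
\end{align*}
So the remaining constraints hold and $\Pi_0$ strictly increases, a contradiction.

\medskip\noindent\textbf{Part ii): duration.}
Let $\sbar>0$. If $m(s)>m(\sbar)$ for all $s<\sbar$, then $s_t^*<\sbar$ for all $t$ by induction. Lemma \ref{lem:speed} gives $s_t<\sbar$, so training never ends.

Otherwise $m$ is constant on some interval $B=[s',\sbar]$ with $s'<\sbar$, which the path enters in finite time by part i). From any $s\in B$, the constant sequence $\sbar$ is a ladder, with $g(s)=\pi(s)+\delta b(\sbar)$. So \eqref{eq:switch} gives $\Phi_t\ge H^*$ on $\{s_t\in B\}$. On that event, \eqref{eq:identity} forces $\Phi_{t+1}=H^*$ and $U_{t+1}=R_{t+1}=d(s_{t+1})=0$. By \eqref{eq:Phi}, $\delta b(s_{t+1})+m(\sbar)=H^*$, that is, $s_{t+1}=\sbar$.
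\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pareto}]
Here $d\equiv0$, and \eqref{eq:lo} gives $\lo=b$. Every implementable contract has $\Pi_0\ge b(0)$ and $W_0\ge m(0)$, and $\Phi_0\le H^*$ says that $\Pi_0+W_0\le b(0)+m(0)+V$. By Lemma \ref{lem:impl} and Theorem \ref{thm:main}, the listed contracts are implementable and cover the whole hypotenuse of this triangle. So a contract is Pareto-efficient if and only if $\Phi_0=H^*$. The proof of Theorem \ref{thm:main} iv) shows that such a contract can differ from $(\bm s^*,\bm p^*)$ only in $p_0$, and $\Pi_0\ge b(0)$ requires $p_0\le V$.
\end{proof}

\subsection{Proofs for Section \ref{sec:general} and the Discussion}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\textbf{Step 1: Convergence.}
We show by induction that $h_n$ is upper semicontinuous, $l_n$ is lower semicontinuous, and $l_n\le h_n$. This is clear for $n=0$. If it holds for $n$, then $\Gamma_n$ has a compact graph, and $a(s)\in\Gamma_n(s)$ because $c(s,a(s))=0$. So the extrema in \eqref{eq:rec} are attained, and $h_{n+1}$ and $l_{n+1}$ inherit the semicontinuity. Evaluating both objectives at $a(s)$ gives $l_{n+1}\le h_{n+1}$.

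Since $c\ge0$, we have $h_1\le h_0$ and $l_1\ge l_0$. By induction, $h_n$ decreases, $l_n$ increases, and $\Gamma_n$ shrinks. The limits satisfy $l\le h$, with $h$ upper and $l$ lower semicontinuous, and $\Gamma=\bigcap_n\Gamma_n$.

For every $y\in\Gamma(s)$, taking limits in \eqref{eq:rec} gives $h(s)\ge\pi(s)+\delta[h(y)-c(s,y)]$. For the reverse inequality, let $y_n$ attain the maximum in \eqref{eq:rec}, and let $y$ be the limit of a subsequence. For each $k$, the points $y_n$ with $n\ge k$ lie in the closed set $\Gamma_k(s)$, so $y\in\Gamma(s)$. As $h_n\le h_k$ for $n\ge k$ and $h_k$ is upper semicontinuous, $h(s)\le\pi(s)+\delta[h_k(y)-c(s,y)]$. Letting $k\to\infty$ gives the equation for $h$. The same argument applied to minimizers gives the equation for $l$.

\medskip\noindent\textbf{Step 2: Bounds on equilibrium payoffs.}
We claim that, for every $n$, every equilibrium from any $s$ satisfies
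\begin{equation}\label{eq:triangle}
\Pi_0\ge l_n(s),\qquad\Pi_0+W_0-r(s)\le h_n(s).
\end{equation}
For $n=0$, the first inequality follows from \eqref{eq:lo}. The second holds because $\sum_t\beta^tp_t\le\sum_t\delta^tp_t$ and $\sum_t\beta^tw(s_t)\le r(s)$.

Suppose the claim holds for $n$. After any first payment and signal, let $y$ be the expert's move and $(\Pi_1,W_1)$ the continuation values. Since $W_1\ge m(s)$,
\[
l_n(y)\le\Pi_1\le\Pi_1+W_1-m(s)\le h_n(y)-c(s,y).
\]
So $y\in\Gamma_n(s)$. By paying zero, the principal thus secures $l_{n+1}(s)$. Using $\beta\le\delta$ and $W_1\ge m(s)$, we also have
\begin{align*}
\Pi_0+W_0-r(s)&=\pi(s)+\E\big[\delta\Pi_1+\beta(W_1-m(s))\big]\\
&\le\pi(s)+\delta\E[\Pi_1+W_1-m(s)]\le h_{n+1}(s).
\end{align*}
This proves the claim, and so \eqref{eq:triangle} holds with $h$ and $l$ in place of $h_n$ and $l_n$.

\medskip\noindent\textbf{Step 3: Attainment.}
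Let $\rho(s)$ be the smallest minimizer of $l$ on $\Gamma(s)$. Both $\sigma$ and $\rho$ are Borel, being smallest optimizers of semicontinuous functions over a correspondence with compact graph. Consider the profile whose states are the pairs $(s,q)$ with $0\le q\le h(s)-l(s)$. In state $(s,q)$, the principal is to pay $q$.
\begin{itemize}
\item If she does, the expert is to move to $y=\sigma(s)$, and the next state is $(y,c(s,y))$.
\item If she does not, he is to move to $y=\rho(s)$, and the next state is $(y,h(y)-l(y))$.
\item If he moves to any $y$ other than the prescribed one, the next state is $(y,0)$.
\end{itemize}
By Step 1, the bounded values $(h(s)-q,\ r(s)+q)$ satisfy the on-path recursions, so they are the values of state $(s,q)$. A deviating principal gets at most $\pi(s)+\delta l(\rho(s))=l(s)\le h(s)-q$. Both prescribed moves lie in $\Gamma(s)$, so an obedient expert has a continuation value of at least $r(y)+c(s,y)=m(s)$. A deviation to $y$ gives him $r(y)\le m(s)$. The profile is therefore an equilibrium.

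There is also an equilibrium in which the principal first pays nothing and play then follows the second bullet whatever she has paid. It gives her $l(s)$, so $l=\lo$ by Step 2. Finally, all equilibrium payoffs from $0$ lie in the triangle $\Pi_0\ge l(0)$, $W_0\ge r(0)$, $\Pi_0+W_0\le h(0)+r(0)$, and the states $(0,q)$ attain its hypotenuse. Parts i) and ii) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
Take a ladder from $0$. By Fact 3 in the proof of Lemma \ref{lem:ladder} and by \eqref{eq:lo}, $\hat\pi(x_1)\ge(1-\delta)\lo(x_1)\ge\min\pi$. Since $K\ge H^*$, Lemma \ref{lem:ladder} ii) gives \eqref{eq:lower}. Next,
\[
H^*\ge H(s^\circ)=\frac{G(s^\circ)}{1-\delta}-\pi(s^\circ).
\]
Substituting this into \eqref{eq:lower} yields $\Pi^*\ge\Pi^c-\delta[\pi(s^\circ)-\min\pi]$. Every implementable contract has $\Pi_0+W_0\le G(0)+\delta G(s^\circ)/(1-\delta)$ and $W_0\ge r(0)$, so $\Pi^*\le\Pi^c$.

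For sharpness, take Example \ref{ex:valley} with $\beta=\delta$. For small $\varepsilon$, we have $s^\circ=1$ and $\pi(s^\circ)-\min\pi=\max\pi-\min\pi=1$. Moreover, $\Pi^c=\delta(1-k)/(1-\delta)=\delta(V+1)$. Hence $\Pi^c-\Pi^*\ge\delta(1-2\varepsilon)$, which tends to $\delta$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:multi}]
Here $d\equiv0$ and $m=w/(1-\beta)$. Ending all payments and training is an equilibrium that gives each party exactly what that party can secure. So Lemma \ref{lem:impl} holds with $\lo=b$. Knowledge converges in every coordinate, so the proof of Lemma \ref{lem:identity} applies unchanged, and \eqref{eq:upper} gives $\Pi^*\le b(0)+V$.

Let $\gamma:[0,1]\to[0,1]^n$ be the curve, and set $u_0=0$. Given $u_t$, the continuous function $u\mapsto\delta b(\gamma(u))+m(\gamma(u_t))$ is at most $H^*$ at $u=u_t$ and at least $H^*$ at $u=1$. Choose $u_{t+1}\in[u_t,1]$ at which it equals $H^*$. Let $s_t=\gamma(u_t)$, with frontloaded payments. Then $p_t=\delta[b(s_{t+1})-b(s_t)]$, and hence $\Pi_t=b(s_t)$, for all $t\ge1$. The contract is implementable and earns $\pi(0)+\delta b(s_1)=b(0)+V$.
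\end{proof}

\end{document}
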